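\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=151mm,hcentering,vmargin={24mm,32mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\ordo}{\mathcal O}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\lcm}{\mathrm{lcm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The memory cost of message passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how much memory the nodes of an anonymous network need when the number of rounds is unrestricted. With $b$-bit states and $b$-bit aggregation, $b=\log\log n\pm\ordo(1)$ is necessary and sufficient for computing every property of $n$-node graphs that message passing can compute at all. With bounded counting, no constant amount of memory suffices even for separating non-bisimilar nodes. Hence modal substitution calculus MSC, even with graded and global modalities, misses a bisimulation-invariant polynomial-time property. Finally, for every $K$ there is a modal formula that no graph neural network with $K$ hidden states expresses, whatever its depth and aggregation.
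\end{abstract}

\textbf{Keywords:} distributed computing, descriptive complexity, modal logic, graph neural networks, space complexity

\section{Introduction}

In a message passing system, each node of a labeled directed graph holds a state and repeatedly updates it using the states of its neighbours. Anonymous distributed algorithms and graph neural networks (GNNs) both work in this way. With unlimited memory, their power is well understood. Nodes that receive sets of messages can learn their bisimulation type, nodes that receive multisets can learn their colour refinement type, and nothing more can be learned \cite{weak,morris,xu}.

Finite memory is the subject of \emph{modal substitution calculus} MSC, which captures finite message passing automata \cite{kuusisto}. Ahvonen, Heiman, Hella and Kuusisto \cite{circuits} matched MSC with message passing circuits and proposed this setting for studying how local resources interact with communication. Their translations relate two formalisms, but do not tell us what a given amount of memory can achieve. Aamand et al.\ \cite{aamand} ask the corresponding question for GNNs: how small can a network be before it loses expressive power?

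In this paper, we study these questions when memory is the only resource counted. The number of rounds is arbitrary, and each round may have its own update rule, just as each layer of a GNN has its own weights. In terms of MSC, the head predicates of a clock are free. The model is stronger than it may seem: with identifiers or a degree bound, as in \cite{circuits}, a \emph{constant} number of states is enough for every modal formula (Theorem~\ref{thm:constant}). Our main results concern graphs with neither.

The first result determines the memory needed for the full power of message passing. In a \emph{$b$-bit algorithm}, both the state of a node and the sum of its incoming messages fit into $b$ bits.

\smallskip\noindent
\textbf{Theorem~\ref{thm:counting}.} \emph{The least $b$ such that $b$-bit algorithms compute all properties invariant under colour refinement on graphs with at most $n$ nodes is $\log\log n\pm\ordo(1)$.}
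\smallskip

The earlier simulation of colour refinement in \cite{aamand} uses $\ordo(\log n)$ bits, so the saving is exponential. The price is an exponential number of rounds.

Our algorithm counts neighbours modulo small numbers. Modal logics and floating-point GNNs instead count only up to a threshold $\beta$. For such \emph{$\beta$-bounded} algorithms, we prove that constant memory fails on a task that involves no counting at all.

\smallskip\noindent
\textbf{Theorem~\ref{thm:lower}.} \emph{For all $K$ and $\beta$, some Kripke model with at most $(32K^2\beta)^{6^K}$ nodes has two non-bisimilar nodes that no $\beta$-bounded algorithm with $K$ states separates.}
\smallskip

Thus $\Omega(\log\log n)$ states are needed, even if the algorithm is designed for the given graph. A version for undirected graphs holds as well. MSC has PSPACE-complete data complexity, and its two-way variants capture linear space on words \cite{game}. Nevertheless, the theorem implies that MSC cannot express a simple bisimulation-invariant polynomial-time property. Graded modalities, global modalities and other acceptance conditions do not help (Corollary~\ref{cor:msc}).

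If one algorithm must work for graphs of all sizes, then the restriction on counting can be dropped.

\smallskip\noindent
\textbf{Theorem~\ref{thm:uniform}.} \emph{For every $K$, there is a modal formula that no algorithm with $K$ states computes on all finite Kripke models, and a graded modal formula that no such algorithm computes on all finite undirected trees.}

\medskip\noindent
\textbf{Related work.}
Modal logic was linked to distributed computing in \cite{weak,kuusisto} and to GNNs in \cite{barcelo}. The translation in \cite{barcelo} uses one feature per subformula, and Theorem~\ref{thm:uniform} shows that at fixed precision, no fixed number of features would do. Recurrent floating-point GNNs are characterized via graded MSC in \cite{floats}; see \cite{survey} for a survey. Otto \cite{otto} captures bisimulation-invariant polynomial time using fixed points of higher arity, whereas the predicates of MSC are unary. The variable hierarchy of the modal $\mu$-calculus \cite{berwanger} concerns a different resource, since modal formulas need no fixed-point variables.

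The closest work to ours is \cite{aamand}, which simulates each step of colour refinement in one round with $\ordo(\log n)$-bit features and proves this optimal for a single step. The lower bounds in \cite{cui,loukas} trade bandwidth against depth, and so they vanish when depth is free. With unbounded precision, one real feature \cite{bravo} or one recurrent network \cite{rosenbluth} matches colour refinement. Fixed networks with piecewise polynomial activations do not \cite{khalife}, but there the obstacle is counting in trees of depth two. To our knowledge, Theorem~\ref{thm:lower} is the first superconstant memory lower bound for bisimulation that allows arbitrarily many different rules.

Our upper bounds use Barrington's commutator method \cite{barrington}, the idea of borrowing and restoring a full register \cite{benor,catalytic}, and Hopcroft's rule of processing the smaller half \cite{hopcroft}. The nested time intervals in our lower bound are in the spirit of pebbling arguments \cite{paul}.

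\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n\}$. Logarithms are binary, and $\Alt(\Sigma)$ is the group of even permutations of $\Sigma$. It is simple and non-abelian when $|\Sigma|\ge5$. We have $\lcm(1,\dots,m)\le3^m$ for all $m$ \cite{hanson}, and $\lcm(1,\dots,m)\ge2^m$ for $m\ge7$ \cite{nair}.

Let $\Pi$ be a finite set of proposition symbols. A \textbf{Kripke model} $(W,R,V)$ over $\Pi$ consists of a directed graph $(W,R)$ and a set $V(p)\subseteq W$ for each $p\in\Pi$. Models are finite unless stated otherwise. The \textbf{label} of a node is the set of symbols true at it, and $\suc(x)$ is the set of successors of $x$. A model is \textbf{undirected} if $R$ is symmetric and irreflexive. A \textbf{property} is a class of models with a distinguished node, i.e., of pointed models.

\subsection{Logics}

Formulas of \textbf{graded modal logic} are built from proposition symbols using Boolean connectives and the operators $\Diamond_{\ge k}$. The formula $\Diamond_{\ge k}\varphi$ holds at a node if $\varphi$ holds at $k$ or more of its successors. We call $k$ the \textbf{grade}. A \textbf{modal formula} uses only $\Diamond=\Diamond_{\ge1}$. Two nodes of finite models are \textbf{bisimilar} if they satisfy the same modal formulas, and \textbf{$2$-bisimilar} if they satisfy the same formulas with grades at most $2$.

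A partition of $W$ is \textbf{stable} if any two nodes in the same block have the same label and equally many successors in each block. Two pointed models are \textbf{equivalent} if their distinguished nodes share a block in some stable partition of the disjoint union. This is the equivalence computed by colour refinement. A property is \textbf{invariant} if it is closed under equivalence.

A program of \textbf{MSC} has finitely many head predicates, each with a terminal clause and an iteration clause. The body of the terminal clause is a modal formula, which gives the truth value of the predicate in round $0$. The body of the iteration clause may also contain head predicates, and it gives the truth value in the next round. \textbf{GMSC} allows graded diamonds in the bodies. \textbf{GGMSC} also allows global modalities, which say that at least $k$ nodes of the model satisfy a formula. See \cite{circuits,game} for details.

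\subsection{Algorithms and distributed computation}

Let $Q$ be a finite set of states. A \textbf{configuration} is a function $W\to Q$. A \textbf{rule} is any function
\[
f\colon \mathcal P(\Pi)\times Q\times\N^Q\to Q .
\]
In a round with rule $f$, every node computes its next state from its label, its current state and the multiset of the states of its successors. A \textbf{procedure} is a finite sequence of rules. An \textbf{algorithm} consists of a procedure, an initial state common to all nodes, and a set of accepting states. It \textbf{computes} a property on a class of models if, in each of these models, precisely the nodes with the property end in an accepting state. It \textbf{separates} two nodes if their states differ in some round. By induction on rounds, equivalent nodes are never separated, so only invariant properties can be computed.

An algorithm is \textbf{$\beta$-bounded} if its rules do not distinguish between multiplicities of $\beta$ or more. A $1$-bounded algorithm with $2^k$ states can be written as an MSC-program with $k$ head predicates and a clock, i.e., additional head predicates that only record the round number.

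An algorithm is a \textbf{$b$-bit algorithm} if $|Q|\le2^b$ and each rule reads its multiset as follows. It maps states to \textbf{messages} in a commutative monoid with at most $2^b$ elements, and it uses only the sum of the messages of the successors. The monoid and the map may depend on the round. Maximum, saturating addition and modular addition are examples.

\section{Simulating colour refinement with small memory}

\subsection{Borrowing a register}

Our algorithms permute the contents of registers instead of overwriting them. A subroutine can then use a register that is already full and restore it afterwards. Boolean functions are handled by the following form of Barrington's method \cite{barrington}, whose short proof is recalled in the appendix.

\begin{lemma}\label{lem:barrington}
Let $|\Sigma|\ge5$, $\pi\in\Alt(\Sigma)$ and $F\colon\{0,1\}^k\to\{0,1\}$. There is a finite sequence of instructions of the forms ``apply $g$'' and ``apply $g$ if the $j$th input bit is $1$'', with $g\in\Alt(\Sigma)$, whose total effect is $\pi$ on inputs where $F$ is $1$ and the identity on all other inputs.
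\end{lemma}

We first use the lemma in two cases where constant memory is enough. As in \cite{circuits}, a model has \textbf{identifiers} if certain proposition symbols assign different bit strings to different nodes. In particular, all labels are then distinct.

\begin{theorem}\label{thm:constant}
Every modal formula over $\Pi$ is computed by a $1$-bounded algorithm with $(\Delta+5)^2$ states on models of out-degree at most $\Delta$, and by one with $50$ states on models over $\Pi$ with identifiers.
\end{theorem}

\begin{proof}
For bounded degree, a state consists of two registers with values in $\Sigma=[\Delta+5]$. We show by induction on $\varphi$ that for $i\in\{1,2\}$ and $\pi\in\Alt(\Sigma)$, some procedure has the following effect from any configuration: it applies $\pi$ to register $i$ at the nodes satisfying $\varphi$, and all other register contents end up unchanged. This clearly suffices.

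Proposition symbols take one round, and Lemma~\ref{lem:barrington} handles Boolean connectives. Consider $\Diamond\varphi$. For $g\in\Alt(\Sigma)$ and $a\in\Sigma$, let the bit $o_{g,a}(x)$ tell whether some successor of $x$ would have $a$ in register $3-i$ if $g$ were applied to that register at the nodes satisfying $\varphi$. We can permute register $i$ conditionally on this bit: apply $g$ by induction, perform one round, and apply $g^{-1}$. This does not change any of the bits $o_{g,a}$.

Now $\Diamond\varphi$ holds at $x$ if and only if $o_{g,a}(x)\ne o_{\mathrm{id},a}(x)$ for some $g$ and $a$. Indeed, if a successor satisfies $\varphi$, then some $g$ moves its value to one that no successor has. Lemma~\ref{lem:barrington} completes the step.

With identifiers, we use $\Sigma=[5]$ and one extra bit. We refine $o_{g,a}$ by asking the question separately for each possible label of the successor. To answer it, a node first sets its extra bit to indicate whether it has that label and the value $a$. As labels are distinct, any change in the value of a successor is noticed.
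\end{proof}

\subsection{Splitting a model}

In general models, this argument fails. If all register values occur equally often among the successors satisfying $\varphi$, then permuting them has no visible effect. To count the successors in a set $L$, we need a value that does not occur in $L$. Reserving a new value for each level of recursion would be too costly. Instead, we reserve one for each \emph{order of magnitude} of $|L|$.

Fix a model with $n$ nodes. We refine the partition $\{W\}$ one split at a time. The set $W$ is \textbf{created} at time $0$ and declared \textbf{light}. At time $t\ge1$, we replace a block $P$ by two non-empty sets $P\cap S$ and $P\setminus S$, where
\[
S=V(p)\qquad\text{or}\qquad S=\{\,x\in W : |\suc(x)\cap L|=d\,\}
\]
for some $p\in\Pi$, or for some $d\in\N$ and some light set $L$ created earlier. The two new sets are created at time $t$, and $P$ is their \textbf{parent}. The smaller one is declared light, with ties broken arbitrarily. We stop when no such split is possible.

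The final partition is stable. Indeed, nodes in the same final block have the same label and equally many successors in each light set. Every other created set is its parent minus a light set, so by induction they have equally many successors in every created set.

Let $\lambda(X)=\lfloor\log|X|\rfloor+1$ and $h=\lambda(W)$. If $L$ is light and has parent $P$, then $|P|\ge2|L|$, and hence
\begin{equation}\label{eq:light}
\lambda(L)<\lambda(P).
\end{equation}

A state will consist of an \textbf{index} in $[h]_0$ and two registers with values in $[6]$. A configuration is \textbf{$t$-safe} if for every light set $L$ created before time $t$, all nodes of $L$ have index less than $\lambda(L)$. For $e\in[h]_0$, let $G_e=\Alt([e]_0\times[6])$. We let $G_e$ act on pairs consisting of an index and a register value, fixing the pairs with index greater than $e$.

Suppose that $P$ is split at time $t$ and that $e<\lambda(P)$. Every set $L$ that was created before time $t$ and meets $P$ contains $P$, so $\lambda(L)>e$. Therefore,
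\begin{equation}\label{eq:safe}
\text{applying elements of $G_e$ at nodes of $P$ preserves $t$-safety.}
\end{equation}

Call a rule \textbf{modular} if all it uses of its multiset is the number of successors with one given index, modulo one given number $m\le h+7$.

\begin{lemma}\label{lem:apply}
Let $X$ be created at time $t$, and let $e\in[h]_0$, with $e<\lambda(P)$ if $X$ has a parent $P$. Let $g\in G_e$ and $i\in\{1,2\}$. There is a procedure with modular rules whose total effect, from any $t$-safe configuration, is to apply $g$ to the index and register $i$ at every node of $X$ and to change nothing else.
\end{lemma}

\begin{proof}
We use induction on $t$. For $X=W$, one round suffices. Otherwise $X=P\cap S$, where $S$ is the set used in the split or its complement. We construct two kinds of procedures, both of which work from $t$-safe configurations and preserve $t$-safety.

\emph{First kind: apply any element of $G_e$ on $P$.} The set $P$ was created before time $t$, and its parent, if any, is larger than $P$. Thus the induction hypothesis gives the procedure, and (\ref{eq:safe}) shows that it preserves $t$-safety.

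\emph{Second kind: apply any $\pi\in\Alt([6])$ to register $i$ on $S$.} This changes no index, so it preserves safety. If $S$ is defined by a proposition symbol, one round suffices. Suppose that $S$ is defined by a light set $L$, created at time $t'<t$, and write $\lambda=\lambda(L)$. By $t$-safety, all nodes of $L$ have index less than $\lambda$.

For $\ell<\lambda$, let $g_\ell$ exchange $(\ell,a)$ and $(\lambda,a)$ for all $a\in[6]$. This is a product of six transpositions, so $g_\ell\in G_\lambda$. By (\ref{eq:light}) and the induction hypothesis, some procedure $\Gamma_\ell$ applies $g_\ell$ on $L$. Its total effect is to exchange the indices $\ell$ and $\lambda$ on $L$, leaving both registers as they were. It preserves $t'$-safety, by (\ref{eq:safe}) or trivially if $t'=0$. Hence a second run of $\Gamma_\ell$ restores all indices, even if registers were changed between the runs.

Let $N(x)$ be the number of successors of $x$ with index $\lambda$ at the start, and let $N_\ell(x)$ be this number after one run of $\Gamma_\ell$. Then $N_\ell(x)-N(x)$ counts the successors in $L$ that started with index $\ell$. Thus
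\[
|\suc(x)\cap L|=\sum_{\ell<\lambda}\bigl(N_\ell(x)-N(x)\bigr).
\]
Since $\lcm(1,\dots,h+7)>n$, the numbers $N(x)$ and $N_\ell(x)$ are determined by their residues modulo all $m\le h+7$. So membership in $S$ is a Boolean function of conditions of the forms $N(x)\equiv d\pmod m$ and $N_\ell(x)\equiv d\pmod m$. This function does not depend on the configuration.

We can permute register $i$ subject to a condition on $N$ in one modular round. For a condition on $N_\ell$, we place that round between two runs of $\Gamma_\ell$. Such instructions leave the indices, and hence all the conditions, unchanged. Lemma~\ref{lem:barrington} now gives the procedure of the second kind.

Finally, fix $\pi\ne\mathrm{id}$ in $\Alt([6])$, and let $\tilde\pi\in G_e$ map $(\ell,a)$ to $(\ell,\pi(a))$ for $\ell\le e$. For $f\in G_e$, take the commutator of ``apply $f$ on $P$'' and ``apply $\pi$ on $S$''. It has no effect outside $P\cap S=X$, and none on nodes with index greater than $e$. On $X$, it applies $[f,\tilde\pi]=f^{-1}\tilde\pi^{-1}f\tilde\pi$. The identity $[ff',\tilde\pi]=f'^{-1}[f,\tilde\pi]f'\,[f',\tilde\pi]$ shows that these commutators generate a normal subgroup of $G_e$. The subgroup is non-trivial, since $G_e$ has trivial centre. By simplicity it is $G_e$, so a concatenation of our procedures applies $g$ on $X$.
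\end{proof}

\subsection{From one model to all models}

\begin{theorem}\label{thm:counting}
Let $n\ge2$.
\begin{enumerate}
\item Every invariant property is computed on the models with at most $n$ nodes by a $(\log\log n+\ordo(1))$-bit algorithm whose messages are $0$ or $1$.
\item If $b\le\log\log n-2$, then some invariant property is not computed by any $b$-bit algorithm on the undirected models with at most $n$ nodes.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Up to isomorphism, there are finitely many pointed models over $\Pi$ with at most $n$ nodes. Let $x$ be one with the property and $y$ one without it. Carry out the splitting process in their disjoint union. The final partition is stable, so the block $X$ containing $x$ does not contain $y$.

Define a test $T_{x,y}$ as follows. First set all indices to $0$ and all registers to $1$; this configuration is $t$-safe for all $t$. Then use Lemma~\ref{lem:apply} with $e=0$ to change register $1$ to $2$ on $X$. A node passes if its first register is now $2$. No messages travel between the two parts of the union, so $x$ passes and $y$ fails also in their own models.

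The algorithm runs all the tests in turn and evaluates $\bigvee_x\bigwedge_yT_{x,y}$ using two extra bits. An input $x$ with the property satisfies its own disjunct. An input $y$ without it falsifies a conjunct of every disjunct. With $h=\lfloor\log 2n\rfloor+1$, we use at most $144(h+1)$ states, and each round adds zeros and ones modulo a number that is at most $h+7$.

2) Let $m=2^b$ and $\ell=\lcm(1,\dots,m)$. In a commutative monoid with at most $m$ elements, the multiples $0,a,\dots,ma$ of any element contain a repetition, so $(m+\ell)a=ma$. Consider the stars with $m$ and $m+\ell$ leaves and empty labels. They have at most $m+3^m+1\le16^m\le n$ nodes each. By induction on rounds, a $b$-bit algorithm keeps the two centres in the same state and all leaves in the same state. Thus it does not compute the property of having exactly $m$ successors.
\end{proof}

\section{Hiding a node from finite memory}\label{sec:hiding}

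We now construct the model behind the other lower bounds. Informally, every node sees all nodes except a few, called its \emph{holes}. A node can notice that $z$ is a hole only when the state of $z$ is rare. We therefore give $z$ many imitators, which have the holes of $z$ and some further ones. To make the state of $z$ rare, an algorithm must eliminate the imitators by examining these further holes, and it can examine only a few per round. If the imitators already occupy $k$ states, then $z$ has to wait in another state during this work. We arrange for the work itself to require a still longer wait, until the states run out.

\subsection{The model}

Fix positive integers $K$ and $\beta$, and let
\[
s=2K+5,\qquad c=s+\beta,\qquad q=Kc,
\]
\[
r_K=4q,\qquad r_{k-1}=4q\,r_k^5,\qquad w_k=5q\,r_k .
\]
We create the nodes of the model $M_{K,\beta}$ one after another and give each node $x$ a set $H(x)$ of earlier nodes, its \textbf{holes}. We set $\suc(x)=W\setminus H(x)$.

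We start with the \textbf{base row} $F_K=(b_1,\dots,b_{w_K})$, where $H(b_1)=\emptyset$ and $H(b_{a+1})=\{b_a\}$. The symbol $p_0$ holds precisely on the base row, and $p_1$ precisely at $b_1$. All other nodes have the empty label.

Next we build the levels $k=K,\dots,1$, in this order. Level $k$ receives a row $F_k$ of $w_k$ nodes and a list of sets called \textbf{addresses}. The only address for level $K$ is $\emptyset$. For each address $A$, we create a \textbf{module}. It has an \textbf{input row} $(t_{0,a})_{a\in[w_k]}$, which already exists, and consists of $r_k$ new rows $(t_{j,a})_{a\in[w_k]}$, $j\in[r_k]$, where
\[
H(t_{j,a})=A\cup\{t_{j-1,a}\}.
\]
Row $r_k$ is its \textbf{output row}. The input row of the first module of the level is $F_k$, and that of each further module is the output row of the preceding one. Let $T_k$ be the output row of the last module.

For each $j\in[r_k]$ and each two-element set $\{a,b\}\subseteq[w_k]$, the module above has a \textbf{child} on level $k-1$, with the address
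\[
A\cup\{t_{j-1,a},\,t_{j-1,b}\}.
\]
If $k>1$, we finish level $k$ by creating the row $F_{k-1}$, whose nodes have distinct five-element subsets of $T_k$ as their sets of holes. There are enough subsets, since $\binom{w_k}5\ge(qr_k)^5\ge20q^2r_k^5=w_{k-1}$.

A module of level $0$ is a single node whose set of holes is its address. Last, we create a node $u$ with $H(u)=\emptyset$, and for each $z\in T_1$ a node $v_z$ with $H(v_z)=\{z\}$.

\begin{lemma}\label{lem:model}
The model $M_{K,\beta}$ has the following properties.
\begin{enumerate}
\item Every node has at most $s$ holes.
\item Level $k$ has at most $r_k/(4q)$ modules, and $|W|\le(32K^2\beta)^{6^K}$.
\item For each $z\in T_1$, some modal formula $\varphi_z$ holds precisely at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Addresses of level $k$ have $2(K-k)$ elements, so no node has more than $\max(2K,5)$ holes.

2) Level $K$ has one module. If the bound holds for level $k$, then the number of modules of level $k-1$ is at most
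\[
\frac{r_k}{4q}\cdot r_k\binom{w_k}2\le\frac{25}8\,q\,r_k^4\le r_k^5=\frac{r_{k-1}}{4q}.
\]
Thus level $k\ge1$ and $F_k$ together have at most $2r_k^3$ nodes, and $|W|\le4r_1^3+r_1^5+w_1+1\le r_1^6$. Now use $r_{k-1}\le r_k^6$ and $r_K=4q\le32K^2\beta$.

3) We define $\varphi_x$ for all nodes $x$ in rows, in the order of creation. Let $\varphi_{b_1}=p_1$ and $\varphi_{b_{a+1}}=p_0\wedge\neg\Diamond\varphi_{b_a}$. For $x=t_{j,a}$, let $Y$ be row $j-1$ of its module. Outside the base row, the nodes with holes in $Y$ are the nodes of row $j$, which have one each, and nodes in descendant modules, which have two. For $x\in F_{k-1}$, let $Y=T_k$; only the nodes of $F_{k-1}$ have holes there. In both cases, $H(x)\cap Y$ identifies $x$ among the nodes outside the base row. So we can let
\[
\varphi_x=\neg p_0\wedge\bigwedge_{y\in Y\cap H(x)}\neg\Diamond\varphi_y\wedge\bigwedge_{y\in Y\setminus H(x)}\Diamond\varphi_y.\qedhere
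\]
\end{proof}

In particular, $\Diamond\varphi_z$ is true at $u$ and false at $v_z$.

\subsection{Exposed nodes}

Consider a finite sequence of configurations $\sigma_0,\sigma_1,\ldots\colon W\to[K]$. A node $x$ is \textbf{exposed} in round $\tau$ if fewer than $c$ nodes created after $x$ have the state $\sigma_\tau(x)$. Let $E_\tau$ be the set of these nodes. At most $c$ nodes in each state are exposed, so
\[
|E_\tau|\le q.
\]
The sequence is \textbf{admissible} if the following holds for all consecutive rounds $\tau,\tau+1$ and all $x,y$ outside the base row:
\[
\sigma_\tau(x)=\sigma_\tau(y)\ \text{ and }\ H(x)\cap E_\tau=H(y)\cap E_\tau
\quad\Longrightarrow\quad\sigma_{\tau+1}(x)=\sigma_{\tau+1}(y).
\]
This is the only feature of algorithms that we shall use. For the rest of the section, fix an admissible sequence.

For a non-empty interval $J$ of rounds, let $E(J)=\bigcup_{\tau\in J}E_\tau$ be the set of nodes exposed in $J$. Two nodes $x,y$ outside the base row are \textbf{$J$-twins} if $H(x)\cap E(J)=H(y)\cap E(J)$. Once $J$-twins have the same state in a round of $J$, they have the same state until the end of $J$.

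\begin{lemma}\label{lem:twins}
In any set of pairwise $J$-twins, at most $q$ nodes are exposed in $J$.
\end{lemma}

\begin{proof}
Divide the set into at most $K$ groups according to the states in the first round of $J$. The nodes of a group share a state throughout $J$, so only the $c$ latest of them can be exposed.
\end{proof}

\subsection{Forcing one more state}

Let $D$ be a module of level $k$ with address $A$. A \textbf{rainbow} for $D$ on $J$ is a set of $k+1$ nodes from $D$ and its descendants such that
\begin{enumerate}
\item $H(x)\cap E(J)=A\cap E(J)$ for each of its nodes $x$, and
\item its nodes have distinct states in the last round of $J$.
\end{enumerate}
The nodes of a rainbow are $J$-twins, so their states are distinct throughout $J$. Hence \emph{a rainbow on $J$ is also a rainbow on every subinterval of $J$}. A module of level $0$ is its own rainbow on every interval.

The next lemma is the core of the argument. It extends the rainbows by one node, and it passes almost all of the work on to the preceding module.

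\begin{lemma}\label{lem:module}
Let $D$ be a module of level $k\ge1$, and let $q<\rho\le r_k$. Suppose that every child of $D$ has a rainbow on an interval $I$ in which at least $\rho$ nodes of the output row of $D$ are exposed. Then $D$ has a rainbow on an interval $J\subseteq I$ in which at least $\rho-2q$ nodes of the input row of $D$ are exposed.
\end{lemma}

\begin{proof}
Let $A$ be the address of $D$, and write $r=r_k$ and $w=w_k$. For $a\in[w]$, the set $\{t_{0,a},\dots,t_{r,a}\}$ is \textbf{wire} $a$. A wire is \textbf{active} in $J$ if one of its nodes is exposed in $J$. An interval $J\subseteq I$ is \textbf{moderate} if at least $\rho-q$ but fewer than $\rho$ wires are active in it.

Suppose a wire is active in $J$ but its input node is not exposed in $J$. Then its exposed node $x=t_{j,a}$ with least $j$ satisfies $H(x)\cap E(J)=A\cap E(J)$. By Lemma~\ref{lem:twins}, there are at most $q$ such wires. So at least $\rho-2q$ input nodes are exposed in every moderate interval. We may therefore assume, for a contradiction, that $D$ has no rainbow on any moderate interval.

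Let $X_{j,a,b}$ be a rainbow on $I$ for the child given by $j$ and $\{a,b\}$. In a given round, $t_{j,a}$ is \textbf{clear} of $b\ne a$ if its state does not occur in $X_{j,a,b}$. It is \textbf{marked} if it is clear of at least $\rho$ values $b$. A wire is marked if it has a marked node $t_{j,a}$ with $j\ge1$.

\smallskip
\emph{Claim 1. A wire that is marked in the last round of a moderate interval $J$ is active in $J$.}

Suppose that $t_{j,a}$ is marked in that round but wire $a$ is not active. Fewer than $\rho$ wires are active, so $t_{j,a}$ is clear of some $b$ whose wire is not active. Neither $t_{j-1,a}$ nor $t_{j-1,b}$ is in $E(J)$. Thus $X_{j,a,b}\cup\{t_{j,a}\}$ is a rainbow for $D$ on $J$, contrary to our assumption. This proves the claim.

\smallskip
Let $J_0$ be the longest initial segment of $I$ with fewer than $\rho$ active wires, and let $\tau_0$ be its last round. One round activates at most $q<\rho$ wires, and at least $\rho$ wires are active in $I$. Hence $J_0$ exists and is moderate. Moreover, every round $\tau\ge\tau_0$ of $I$ ends a moderate interval, namely the shortest interval ending in $\tau$ with at least $\rho-q$ active wires. By Claim~1,
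\begin{equation}\label{eq:few}
\text{fewer than $\rho$ wires are marked in each round $\tau\ge\tau_0$ of $I$.}
\end{equation}

\emph{Claim 2. Let $j\ge1$. Suppose that $t_{j,a}$ is exposed in an interval $I'\subseteq I$ but is not marked in its first round. Then $t_{j,a}$ is marked throughout some interval $I''\subseteq I'$ in which at least $\rho$ nodes of row $j-1$ are exposed.}

Let $t=t_{j,a}$ be exposed in round $\tau''\in I'$. The sets $X_{j,a,b}$ are disjoint and were created after $t$, so fewer than $c\le q$ of them contain the state of $t$ in that round. Thus $t$ is then clear of at least $w-q$ values, and in particular it is marked. Let $\tau'\in I'$ be the last round before $\tau''$ in which $t$ is not marked, and let $I''=[\tau'+1,\tau'']$.

There are more than $w-q-\rho$ values $b$ such that $t$ is clear of $b$ in round $\tau''$ but not in round $\tau'$. For each of them, some $x\in X_{j,a,b}$ has the same state as $t$ in round $\tau'$ but not in round $\tau''$. So $x$ and $t$ are not $[\tau',\tau'']$-twins. Within $E(I)$, their sets of holes can differ only in $t_{j-1,b}$, so this node is exposed in $[\tau',\tau'']$. At most $q$ nodes are exposed in round $\tau'$. Hence more than $w-2q-\rho\ge\rho$ nodes of row $j-1$ are exposed in $I''$. This proves the claim.

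\smallskip
Since fewer than $\rho$ wires are active in $J_0$, some output node $t_{r,a_r}$ is exposed in $I$ although its wire is not active in $J_0$. It is exposed after round $\tau_0$, and by Claim~1 it is not marked in round $\tau_0$. Apply Claim~2 to the part of $I$ beginning with $\tau_0$, and call the resulting interval $I_r$.

Now suppose that Claim~2 has produced $I_j$ from $t_{j,a_j}$, where $j>1$. At least $\rho$ nodes of row $j-1$ are exposed in $I_j$. By (\ref{eq:few}), one of them, say $t_{j-1,a_{j-1}}$, lies on a wire that is not marked in the first round of $I_j$. Claim~2 gives $I_{j-1}\subseteq I_j$.

We obtain intervals $I_r\supseteq\dots\supseteq I_1$ such that the wires $a_r,\dots,a_j$ are marked throughout $I_j$. These wires are distinct, because $a_{j-1}$ was not marked in the first round of $I_j$. So $r\ge\rho$ wires are marked in $I_1$, contradicting (\ref{eq:few}).
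\end{proof}

\begin{lemma}\label{lem:hidden}
In every admissible sequence, some node of $T_1$ is never exposed.
\end{lemma}

\begin{proof}
Suppose otherwise. We show by induction on $k\in[K]$ that there is an interval on which all modules of level $k-1$ have rainbows and in which at least $r_k$ nodes of $T_k$ are exposed. For $k=1$, take all the rounds.

Given such an interval for $k$, apply Lemma~\ref{lem:module} to the modules of level $k$ from the last to the first. We start with $\rho=r_k$, and each application shrinks the interval and decreases $\rho$ by $2q$. There are at most $r_k/(4q)$ modules, so $\rho$ never drops below $r_k/2>q$. Rainbows survive the shrinking. We end with an interval $J$ on which all modules of level $k$ have rainbows and in which at least $r_k/2$ nodes of $F_k$ are exposed.

Let $k<K$, and suppose that fewer than $r_{k+1}$ nodes of $T_{k+1}$ are exposed in $J$. These nodes have at most $r_{k+1}^5$ subsets of size at most five. So $F_k$ divides into at most $r_{k+1}^5$ sets of pairwise $J$-twins. By Lemma~\ref{lem:twins}, at most $qr_{k+1}^5=r_k/4$ nodes of $F_k$ are exposed in $J$, which is false. This completes the induction step.

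For $k=K$, we obtain a rainbow of $K+1$ nodes with distinct states. But there are only $K$ states.
\end{proof}

\section{Limits of MSC and graph neural networks}

\subsection{Bounded counting}

\begin{theorem}\label{thm:lower}
For all $K$ and $\beta$, some Kripke model with at most $(32K^2\beta)^{6^K}$ nodes has two non-bisimilar nodes that no $\beta$-bounded algorithm with $K$ states separates.
\end{theorem}

\begin{proof}
We first check that the run of such an algorithm on $M_{K,\beta}$ is admissible. Let $x$ and $y$ have the same exposed holes in some round, and consider any state. If at most $c$ nodes have this state, then they are all exposed, so the same ones are successors of $x$ and of $y$. Otherwise, both $x$ and $y$ have at least $c-s=\beta$ successors in this state. Thus the rule treats their multisets alike.

Suppose that for each $z\in T_1$, some such algorithm separates $u$ from $v_z$. These two nodes start in the same state, and their holes differ only in $z$. So the algorithm exposes $z$ in some round. Run all these algorithms in succession on the state set $[K]$, using a constant rule to reset the states before each. This is again a $\beta$-bounded algorithm with $K$ states, and it exposes all of $T_1$, contrary to Lemma~\ref{lem:hidden}. Hence some pair $u,v_z$ is never separated, and Lemma~\ref{lem:model} gives the rest.
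\end{proof}

Consequently, $\Omega(\log\log n)$ states are needed on models with $n$ nodes, even if the threshold $\beta$ is allowed to grow as fast as $2^{\sqrt{\log n}}$.

The proof relies on holes being one-way. In an undirected graph, a similar effect is obtained by letting a node have exactly one neighbour of a certain kind instead of many. The details are in the appendix.

\begin{theorem}\label{thm:undirected}
For all $K$ and $\beta$, some connected undirected model has two nodes that are not $2$-bisimilar and that no $\beta$-bounded algorithm with $K$ states separates.
\end{theorem}

For the next result, an acceptance condition may be any condition on the model and on the sequence of truth values of the head predicates at the node. This covers acceptance by attention predicates, by convergence and by visiting a state infinitely often. Both properties below are decidable in polynomial time by partition refinement. The first is invariant under bisimilarity and the second under $2$-bisimilarity.

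\begin{corollary}\label{cor:msc}
No program of GGMSC, under any acceptance condition, expresses either of the following properties.
\begin{enumerate}
\item Every node reachable in two steps is bisimilar to some successor.
\item Every neighbour is $2$-bisimilar to another neighbour. This holds already over connected undirected models.
\end{enumerate}
\end{corollary}

\begin{proof}
Let the program have $k$ subformulas, counting head predicates, and grades at most $\beta\ge2$. On a fixed model, any finite part of its run is simulated by a $\beta$-bounded algorithm with $K=2^k$ states. The algorithm keeps one bit per subformula, evaluates the bodies from the inside out, and then updates the head predicates. A global modality has the same truth value at all nodes, so this value can be built into the rule of the round.

Therefore, the nodes $u$ and $v_z$ from Theorem~\ref{thm:lower} satisfy the same head predicates in every round. Every node is a successor of $u$, so $u$ has the first property. The node $v_z$ reaches $z$ via $u$, but none of its successors satisfies $\varphi_z$, so $v_z$ lacks the property. The second property similarly distinguishes the two nodes of Theorem~\ref{thm:undirected}, as noted in its proof.
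\end{proof}

The floating-point GNNs of \cite{floats} have finitely many states and bounded aggregation, and a global readout is the same at all nodes. Thus the corollary applies to them as well, with or without global readout.

\subsection{Arbitrary aggregation}

We finally allow arbitrary rules, which covers sum, mean and attention with exact intermediate arithmetic. The idea is to choose multiplicities of neighbours that the given rules cannot make use of. The \textbf{reduct} of a sequence is obtained by keeping only the first occurrence of each entry. The following lemma is derived from the Graham--Rothschild theorem in the appendix.

\begin{lemma}\label{lem:ramsey}
Let $\gamma$ map the multisets over $[K]$ to a finite set, and let $n\ge1$. There are positive integers $\alpha_1,\dots,\alpha_n$ such that for $a_1,\dots,a_n\in[K]$, the value $\gamma(\alpha_1\{a_1\}+\dots+\alpha_n\{a_n\})$ depends only on the reduct of $(a_1,\dots,a_n)$.
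\end{lemma}

\begin{theorem}\label{thm:uniform}
For every $K$, there is a modal formula that no algorithm with $K$ states computes on all finite Kripke models. There is also a formula with grades at most $2$ that no such algorithm computes on all finite undirected trees.
\end{theorem}

\begin{proof}
Let $M=M_{K,1}$ have $n$ nodes. Let $\varphi=\bigwedge_{z\in T_1}\Diamond\varphi_z$, and let $\varphi'$ be obtained from $\varphi$ by replacing every $\Diamond$ with $\Diamond_{\ge2}$. In $M$, the formula $\varphi$ is true at $u$ and false at every $v_z$.

Fix an algorithm with state set $[K]$. For a multiset $\mu$, let $\gamma(\mu)$ list the values $f(\emptyset,a,\mu+\nu)$ for all rules $f$ of the algorithm, all states $a$ and all multisets $\nu$ with at most $n$ elements. Take $\alpha_1,\dots,\alpha_n$ from Lemma~\ref{lem:ramsey}.

For each node $x$ of $M$, list its successors from the latest to the earliest, and repeat the final entry until the list $y_1,\dots,y_n$ has length $n$. Fix $\varepsilon\in\{0,1\}$ and let
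\[
m(x,y)=\varepsilon+\sum_{i\,:\,y_i=y}\alpha_i .
\]
Note that $m(x,y)>\varepsilon$ if and only if $y\in\suc(x)$. Run the algorithm on the nodes of $M$, letting $x$ receive $m(x,y)$ copies of the state of $y$.

This run is admissible. Indeed, the terms $\varepsilon$ contribute the same multiset $\nu$ for all nodes. So the next state of a node $x$ outside the base row is determined, in each round, by its current state and the reduct of the states of $y_1,\dots,y_n$. If $y_i$ is the first entry in some state, then all later-created nodes in that state are holes of $x$. There are at most $s<c$ of them, so $y_i$ is exposed. Hence the reduct is determined by the exposed successors of $x$, that is, by $H(x)\cap E_\tau$. By Lemma~\ref{lem:hidden}, some $z\in T_1$ is never exposed, and thus $u$ and $v_z$ end in the same state.

It remains to realize the multiplicities. Suppose that the nodes of a model have types in $M$, and that every node of type $x$ has the label of $x$ and exactly $m(x,y)$ successors of each type $y$. Then the algorithm treats a node of type $x$ as the run above treats $x$. For $\varepsilon=0$, such a node satisfies $\varphi$ if and only if $x$ does in $M$. For $\varepsilon=1$, it satisfies $\varphi'$ if and only if $x$ satisfies $\varphi$ in $M$. In either case, the algorithm errs on type $u$ or on type $v_z$.

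For $\varepsilon=0$, we take $\alpha_1+\dots+\alpha_n$ nodes of each type and choose the required successors arbitrarily. For $\varepsilon=1$, we build an infinite undirected tree whose root has a type on which the algorithm errs. A node of type $x$ gets $m(x,y)$ children of type $y$, or one fewer if its parent has type $y$. This is possible since $m(x,y)\ge1$. We cut the tree at a depth greater than both the number of rounds and the modal depth of $\varphi'$. This changes neither the final state nor the truth value at the root.
\end{proof}

Three questions remain open. For $1$-bounded algorithms, the number of states needed to separate non-bisimilar nodes of an $n$-node model is only known to lie between $\Omega(\log\log n)$ and the trivial bound $n$. The lower bound in Theorem~\ref{thm:counting} comes from the aggregation, and we do not know whether fewer states suffice on $n$-node models when sums are exact. Finally, we do not know how much memory is needed if the number of rounds must be polynomial.

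\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:barrington}:}

\begin{proof}
Call $F$ good if a suitable sequence exists for every $\pi$. Constants and single input bits are good. If $F$ is good, then so is $\neg F$: apply $\pi$, and then run the sequence for $F$ and $\pi^{-1}$. Let $F$ and $F'$ be good. The commutator of the sequence for $F$ and $g$ with the sequence for $F'$ and $g'$ has effect $[g,g']$ where $F\wedge F'$ holds, and no effect elsewhere. Every element of $\Alt(\Sigma)$ is a product of commutators, so $F\wedge F'$ is good.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:undirected}:}

\begin{proof}
We may assume $\beta\ge2$. Number the nodes of $M_{K,\beta}$ as $1,2,\dots$ in the order of creation. Replace each node $x$ by a set $C_x$ of $(\beta+1)^x$ nodes with the label of $x$. Join all pairs of distinct nodes, except between sets $C_x$ and $C_y$ with $y\in H(x)$. In that case $y<x$, and we divide $C_x$ into $|C_y|$ equal parts and join each part to its own node of $C_y$.

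A node of $C_x$ now has exactly one neighbour in $C_y$ if $y\in H(x)$, and at least $\beta$ otherwise. The model is connected, since the nodes of $C_u$ are adjacent to all others. The sets $C_x$ form a stable partition, so the run of an algorithm induces a sequence of configurations of $M_{K,\beta}$.

For a $\beta$-bounded algorithm with $K$ states, this sequence is admissible. Let $x$ and $y$ have the same exposed holes, and let $U$ be the set of nodes of $M_{K,\beta}$ in some state. If $|U|>c$, then $U$ is contained in neither $H(x)$ nor $H(y)$, so the nodes of $C_x$ and $C_y$ all have at least $\beta$ neighbours in this state. If $|U|\le c$, then $U\cap H(x)=U\cap H(y)$, so the two counts are either both $|U|$ or both at least $\beta$.

As in the proof of Theorem~\ref{thm:lower}, there is a $z\in T_1$ such that no such algorithm separates a node of $C_u$ from a node of $C_{v_z}$. Replacing each $\Diamond$ in $\varphi_z$ by $\Diamond_{\ge2}$ gives a formula $\varphi_z'$ that holds precisely on $C_z$. Thus $\Diamond_{\ge2}\varphi'_z$ distinguishes the two nodes.

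They also differ on the second property of Corollary~\ref{cor:msc}. A node of $C_u$ has at least two neighbours in every set $C_x$, while a node of $C_{v_z}$ has exactly one neighbour satisfying $\varphi_z'$.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:ramsey}:}

\begin{proof}
We use the following case of the Graham--Rothschild theorem \cite{graham}. For all positive integers $k\le m$ and $d$, there is an $N$ such that whenever the partitions of $[N]$ into $k$ non-empty blocks are coloured with $d$ colours, some partition of $[N]$ into $m$ non-empty blocks has all its $k$-block coarsenings in the same colour.

For $k\le\min(K,n)$, colour a partition $B_1,\dots,B_k$ of $[N]$, listed in the order of least elements, by the function
\[
(a_1,\dots,a_k)\mapsto\gamma\bigl(|B_1|\{a_1\}+\dots+|B_k|\{a_k\}\bigr)
\]
on $[K]^k$. The number of colours does not depend on $N$. Apply the theorem once for each $k$, each time to the set of blocks of the partition found previously. If $N$ is large enough, we end with a partition $D_1,\dots,D_n$, listed in the order of least elements, whose $k$-block coarsenings have a common colour for each $k$. Let $\alpha_i=|D_i|$.

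Given $(a_1,\dots,a_n)$, merge $D_i$ and $D_j$ whenever $a_i=a_j$. In the order of least elements, the merged blocks correspond to the entries of the reduct. So $\gamma(\alpha_1\{a_1\}+\dots+\alpha_n\{a_n\})$ is the common colour for that number of blocks, evaluated at the reduct.
\end{proof}

\end{document}
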